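\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mone}{\mathbf{1}}
\newcommand{\ty}{\tau_y}
\newcommand{\ga}{\gamma}
\newcommand{\din}{d^{in}}
\newcommand{\dout}{d^{out}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Network Structure and the Robust Value of Public Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can public information hurt agents who coordinate on a network? I study the networked beauty contest of \citet{Murayama25} with unrestricted information and derive, for every network, the largest factor by which disclosure can multiply the aggregate loss. If out-degrees are at most $d$ and in-degrees are at most $e$, the sharp bound is $1/(1-de)$ when $de<1$, and no bound exists otherwise. For undirected networks the sharp bound is $9/8$. I then ask when an independent Gaussian announcement is sure to help. With independent Gaussian private signals of arbitrary precisions, it helps in all networks with these degree bounds if and only if $4de^3\le(1+e)^2$. With arbitrarily correlated Gaussian signals, it helps in every undirected network but can hurt in a directed cycle. Without normality, it can hurt in every network that has a link.

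\vspace{1em}
\noindent\textbf{Keywords:} Beauty contest, value of information, network games, price of anarchy.

\noindent\textbf{JEL Classification:} C72, D83, D85
\end{abstract}

\section{Introduction}
A regulator who publishes a forecast seldom knows what its audience has already learned. Some firms are much better informed than others, dealers share sources, and parts of the forecast may have leaked. Trading and supply relationships are often easier to document than beliefs. It is therefore useful to know what the network alone implies about the welfare effect of an announcement.

\citet{Murayama25} studies a beauty contest in which each agent wants to be close to the state and to her neighbors. His main result is a condition on Katz-Bonacich centralities and in-degrees that is necessary and sufficient for a public signal to lower utilitarian welfare. The condition requires an agent with in-degree above one, and it never holds in regular or undirected networks. It is derived for one information structure: a diffuse prior and independent, equally precise Gaussian private signals. This paper removes that restriction and asks two questions. How large can the damage be? And which networks remain protected from it?

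The first main result answers the first question for every network. Over all priors, private signals, and public signals, the largest ratio of the aggregate loss after disclosure to the loss before it is $1/(1-\kappa^2)$. Here $\kappa$ is an explicit matrix distance between the agents' first-order conditions and those of a planner. Two degree statistics give a sharp bound on this ratio. If no out-degree exceeds $d$ and no in-degree exceeds $e$, disclosure multiplies the loss by at most
\[
\frac{1}{1-de}\qquad\text{when } de<1,
\]
whatever the number of agents. When $de\ge1$, the ratio can be arbitrarily large. The product matters because $d$ measures how much of an error a follower copies, while $e$ measures how widely the error is followed. In an undirected network, the loss never rises by more than one eighth.

The remaining results keep the usual public signal, the state plus independent Gaussian noise, and relax the assumptions on private information in three steps. First, I allow precisions to differ. The centrality condition then extends to a reweighted network, and I find the exact range of degree bounds under which disclosure always helps. This range includes networks with in-degrees far above one. Second, I allow each agent any number of Gaussian signals with any correlation. I give an exact formula for the marginal value of public information and prove the second main result: this value is positive in every undirected network. Regularity offers no such protection. Third, I drop normality, and the empty network becomes the only one in which disclosure is always harmless.

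\section{Literature}
\citet{MS02} show that public information can lower welfare in a beauty contest. \citet{AP07} and \citet{UY15} characterize its value in symmetric quadratic games. \citet{MW19} and \citet{Leister20} relate the use of Gaussian signals to network position. The closest paper is \citet{Murayama25}, whose payoffs and welfare criterion I adopt. His welfare condition and its marginal version are special cases of Propositions \ref{p:indep} and \ref{p:marginal}. \citet{Murayama26} studies optimal disclosure in graphon games, including sharp guarantees based on the average coordination motive. There, welfare is forecast accuracy and private signals are again independent and equally precise. \citet{CH26} find that showing all posts to all users of a platform can be suboptimal when users hold coarse beliefs about their feeds.

A second literature treats the information structure as unknown or as a choice variable. \citet{BM13} describe Gaussian equilibrium outcomes through their second moments, and \citet{MU23} design information by semidefinite programming. I also work with second moments, but for a pair of nested information structures. \citet{BGSZ03} link the positive value of information in games to the efficiency of equilibrium, and Proposition \ref{p:exact} can be read as a quantitative counterpart for this game. My lower bound uses a public signal as a decoding key. The idea that a public message can carry private ones appears in \citet{LS97}.

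Finally, the paper draws on work on the price of anarchy. The upper bound in Proposition \ref{p:exact} is a local smoothness argument in the sense of \citet{RS15}. The constant $9/8$ was found by \citet{BKO15} as the price of anarchy of a complete-information opinion game on undirected graphs (see also \citealp{BGM13}), and my upper bound for undirected networks adapts their spectral argument. \citet{NX20} bound the gains from signaling by the price of anarchy, and \citet{AMMO18} identify the road networks in which information can hurt its recipients. In the game studied here, the complete-information equilibrium is efficient, so all inefficiency comes from dispersed information.

\section{Model}

\noindent\textbf{Payoff Function.}
Agents $i=1,\dots,n$ choose actions $a_i\in\mR$. Given the state $\theta\in\mR$, agent $i$ receives
\[
-k_i(a_i-\theta)^2-\sum_{j}g_{ij}(a_i-a_j)^2,\qquad k_i\equiv1-\dout_i .
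\]
The network $G=[g_{ij}]$ is nonnegative with zero diagonal. Its out-degrees are $\dout_i=\sum_jg_{ij}<1$ and its in-degrees are $\din_i=\sum_jg_{ji}$. It is \emph{undirected} if $G=G^\top$. For $0<d<1$ and $e>0$, let $\cN(d,e)$ be the set of networks, of any size, with $\dout_i\le d$ and $\din_i\le e$ for all $i$. Define
\[
M\equiv I-G,\qquad D\equiv\mathrm{diag}(\din_i),\qquad Q\equiv I+D-G-G^\top .
\]
Call $X_i\equiv a_i-\theta$ agent $i$'s \emph{error}. Summing expected payoffs gives welfare $W=-L(X)$, where
\[
L(X)\equiv\mE[X^\top QX]
\]
is the \emph{aggregate loss}. The matrix $Q$ is positive definite because every $k_i$ is positive. I write $\ip UV=\mE[UV]$ and $\|U\|^2=\mE[U^2]$ for random variables, and $\|X\|^2=\sum_i\|X_i\|^2$ for profiles.

\vspace{1em}
\noindent\textbf{Information Structure.}
A \emph{general} information structure is any joint distribution of a square-integrable state and private signals $s_1,\dots,s_n$. Strategies are square-integrable functions of the signals. A \emph{public signal} is any further random variable $y$ that all agents observe.

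In a \emph{Gaussian} information structure, the prior is diffuse and each agent observes a finite, nonempty list of signals $\theta+\varepsilon_{ik}$. The noise terms are jointly normal with mean zero and an arbitrary covariance matrix. As usual with a diffuse prior, I consider linear strategies whose slopes sum to one.\footnote{A proper normal prior with jointly normal signals $s_{ik}$ is a special case. Normalize all means to zero, and take $-\theta$ and the variables $s_{ik}-\theta$ as agent $i$'s noise terms.}

A public signal is \emph{standard} if $y=\theta+\varepsilon_y$, where $\varepsilon_y$ is normal with mean zero and precision $\ty$ and is independent of the state and all other signals. I write $\ty=0$ for no disclosure.

\vspace{1em}
\noindent\textbf{Equilibrium.}
The errors that agent $i$ can generate form a closed affine subspace $A_i$ of $L^2$. In the Gaussian case, it is the affine hull of her noise terms. Let $T_i=A_i-A_i$ be its direction space. Her expected loss is $\|X_i-(GX)_i\|^2$ plus terms that she does not control. Hence $X\in\prod_iA_i$ is an equilibrium if and only if
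\begin{equation}\label{foc}
(MX)_i\perp T_i\quad\text{for all } i.
\end{equation}
Under normality, orthogonality implies independence, so \eqref{foc} also rules out nonlinear deviations. The next lemma is a standard contraction argument (compare \citealp{Radner62}, and \citealp{GM17}).

\begin{lem}\label{l:eq}
There is a unique equilibrium $X$. If $\hat X\in\prod_iA_i$ and the projection of $(M\hat X)_i$ on $T_i$ has norm at most $\eta$ for every $i$, then $\max_i\|X_i-\hat X_i\|\le\eta/\min_ik_i$.
\end{lem}

\section{Results}
I first bound the damage from disclosure under arbitrary information. I then determine when a standard public signal is beneficial. All proofs are in the appendix.

\subsection{Worst-Case Welfare Loss}
Let $X$ and $Y$ be the equilibria before and after disclosure. Define $\rho(G)$ as the supremum of $L(Y)/L(X)$ over all information structures and public signals with $L(X)>0$. Define also
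\begin{equation}\label{kappa}
\kappa(G)\equiv\min_{\Lambda\text{ diagonal}}\big\|I-Q^{-1/2}\Lambda MQ^{-1/2}\big\|_{op},
\end{equation}
where $\|\cdot\|_{op}$ is the spectral norm. A planner's first-order conditions are \eqref{foc} with $Q$ in place of $M$. Thus $\kappa(G)$ is the discrepancy between private and social incentives that remains after each agent's payoff is optimally rescaled. Computing it is a convex problem in $n$ variables.

\begin{prop}\label{p:exact}
For every network, $\kappa(G)<1$ and
\[
\rho(G)=\frac1{1-\kappa(G)^2}.
\]
In particular, $\rho(G)>1$ unless $G=0$. The supremum is unchanged if the state and all signals must be jointly normal, with $y$ scalar. It is also unchanged if, instead, $y$ must be independent of the private signals conditional on $\theta$.
\end{prop}

The upper bound rests on one observation: after disclosure, each agent could still play her old strategy. This gives
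\begin{equation}\label{key}
\ip{X_i-Y_i}{(MY)_i}=0\quad\text{for all } i.
\end{equation}
The lower bound shows that \eqref{key} is, in the limit, the only restriction on the second moments of $(X,Y)$. In the construction, each agent holds a slightly distorted copy of a very noisy report. The copy is almost useless by itself. Once the report is published, she recovers the distortion and acts on it.

The next result evaluates the worst case in terms of degrees.

\begin{prop}\label{p:degree}
Let $0<d<1$ and $e>0$.
\begin{enumerate}
\item[(i)] If $de<1$, then $\displaystyle\sup_{G\in\cN(d,e)}\rho(G)=\frac1{1-de}$.
\item[(ii)] If $de\ge1$, then $L(Y)/L(X)$ is unbounded over $\cN(d,e)$, even with independent Gaussian private signals and a standard public signal.
\item[(iii)] If $G\in\cN(d,d)$ is undirected, then
\[
\rho(G)\le\frac{(1+2d)^2}{(1+d)(1+3d)}<\frac98 .
\]
The first inequality is an equality for two agents with $g_{12}=g_{21}=d$, so $9/8$ cannot be lowered.
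\end{enumerate}
\end{prop}

The bound in (i) is approached by deep hierarchies.

\begin{example}\label{ex:layer}
Suppose $e/d$ is rational. The \emph{layered network} of depth $m$ has layers $\ell=0,\dots,m$ of sizes $n_\ell=n_0(e/d)^\ell$, where $n_0$ makes all sizes integers. Agents in layer $0$ follow nobody. Each agent in layer $\ell\ge1$ puts weight $d/n_{\ell-1}$ on every member of layer $\ell-1$. Out-degrees equal $d$ outside layer $0$, and in-degrees equal $e$ outside layer $m$.
\end{example}

An error that is copied from one layer to the next shrinks by the factor $d$, while the number of agents who make it grows by $e/d$. The total squared error is therefore multiplied by $de$ in each layer, which explains the threshold $de=1$.

\subsection{Independent Signals}
Suppose the prior is diffuse, agent $i$ observes $x_i=\theta+\varepsilon_i$ with precision $\tau_i\in(0,\infty)$, the noise terms are independent and normal, and the public signal is standard. Let $\ga_i\equiv\tau_i/(\tau_i+\ty)$, and let $c$ solve
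\[
c_i=1+\sum_j\frac{\tau_i}{\tau_j+\ty}\,g_{ij}c_j .
\]
This is Katz-Bonacich centrality in a network whose links are reweighted by precisions. Let $\Delta W$ be the change in welfare caused by disclosure, and define for $b\in\mR^n$
\[
\Psi(b)\equiv\sum_i\Big[(1+\din_i)b_i^2-2\din_ib_i(Gb)_i\Big].
\]

\begin{prop}\label{p:indep}
With independent Gaussian signals:
\begin{enumerate}
\item[(i)] $\displaystyle\Delta W=\sum_i\frac{1-\ga_i}{\tau_i}\,c_i\Big((1-\din_i)c_i+2\din_i\Big)$.
\item[(ii)] For a given network, $\Delta W>0$ for all precisions if and only if $\Psi(b)\ge0$ whenever $Mb\ge0$.
\item[(iii)] $\Delta W>0$ for all precisions and all $G\in\cN(d,e)$ if and only if $4de^3\le(1+e)^2$. If this inequality fails, then $\Delta W<0$ for some such network and precisions.
\end{enumerate}
\end{prop}

With equal precisions, part (i) gives Proposition 3 of \citet{Murayama25}, which implies that $e\le1$ is sufficient for a gain. Part (iii) gives the whole range. For example, in-degrees up to $2$ are harmless exactly when $d\le9/32$, and $de\le1/4$ suffices however large $e$ is.

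In the equal-precision model, \citet{Murayama25} finds that a three-agent example can display a loss only if the common value $\ga$ of the $\ga_i$ exceeds $(1+\sqrt5)/4$. No other network has a lower threshold.

\begin{cor}\label{c:gamma}
Let $\ga_i=\ga$ for all $i$. If $(2+4\ga)(1-\ga d)\ge1$, no agent loses from disclosure in any network with out-degrees at most $d$. Otherwise, $\Delta W<0$ in some such network. Hence disclosure is harmless in all networks if and only if $\ga\le(1+\sqrt5)/4$.
\end{cor}

\subsection{Correlated Gaussian Signals}
Now take any Gaussian information structure and a standard public signal of precision $\ty\ge0$. Let $X$ be the equilibrium and $T_i$ the direction spaces at this precision. Define $u\in\mR^n$ by
\begin{equation}\label{u}
(Mu)_i=\ip{X_i}{(MX)_i}\quad\text{for all } i.
\end{equation}
This is a Katz-Bonacich centrality with node weights. To first order, agent $i$ would put weight $\tau u_i$ on a new public signal of small precision $\tau$. Agents would also reweight their existing signals. To account for this, let $p\in\prod_iT_i$ be the unique profile such that
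\begin{equation}\label{p}
S_i\equiv(QX-M^\top p)_i\perp T_i\quad\text{for all } i.
\end{equation}

\begin{prop}\label{p:marginal}
For every network and Gaussian information structure, $W$ is smooth in $\ty\in[0,\infty)$ and
\begin{equation}\label{marg}
\frac{\partial W}{\partial\ty}=2\sum_iu_i\ip{X_i}{S_i}-u^\top Qu .
\end{equation}
\end{prop}

The second term is the cost of the public noise that agents add to their actions. The first is the social gain from relying less on their old information. With correlated signals, the node weights in \eqref{u} can be negative, so the sign of \eqref{marg} is not apparent. Symmetry of the links nevertheless settles it.

\begin{prop}\label{p:undirected}
\begin{enumerate}
\item[(i)] If $G$ is undirected, then for every Gaussian information structure and every $\ty\ge0$,
\[
\frac{\partial W}{\partial\ty}\ge\frac1{24}\sum_ik_i\|X_i\|^4 .
\]
Welfare is thus strictly increasing in $\ty$ unless the loss is already zero.
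\item[(ii)] For all large $n$, there is a directed $n$-cycle with equal link weights, and a Gaussian information structure, for which $\partial W/\partial\ty<0$ at $\ty=0$.
\end{enumerate}
\end{prop}

The cycle in (ii) is regular, and all its in-degrees are below one. Of the protections identified by \citet{Murayama25}, regularity and low in-degree therefore depend on the form of the private signals, while symmetry survives any correlation among them.

\subsection{Non-Gaussian Signals}
Proposition \ref{p:exact} shows that the guarantee for undirected networks needs a restriction on the public signal. It also needs a restriction on the prior and the private signals.

\begin{prop}\label{p:nongauss}
Fix any network, any agent $j$ with $\din_j>0$, and any $\ty>0$. There is an information structure with finitely many states and private signal values in which a standard public signal of precision $\ty$ strictly lowers aggregate welfare and the payoff of every agent $i$ with $g_{ij}>0$.
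\end{prop}

In the construction, a common source is occasionally wrong, and only agent $j$ knows when. The public signal lets her move toward the truth on those occasions. Her followers keep trusting the source, and their coordination loss exceeds her gain.

\section{Discussion}
\subsection{Efficient Use of Information}
Following \citet{AP07}, compare equilibrium with the best profile in $\prod_iA_i$. The upper bounds in Propositions \ref{p:exact} and \ref{p:degree} use only \eqref{key}, which holds for every $X$ that is feasible after disclosure. They therefore apply to any increase in information, public or private, and they bound the ratio of the equilibrium loss to the efficient loss. Conversely, a planner can always tell agents to ignore $y$. It follows that $\rho(G)$ is exactly the price of anarchy of the network over all information structures. In the worst case, a single announcement destroys as much welfare as the lack of a planner does.

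\subsection{Alternative Welfare Criteria}
The proof of the formula for $\rho(G)$ uses only that $Q$ is positive definite. The formula therefore holds for any positive Pareto weights once $Q$ is replaced by the matrix of the weighted loss. It also holds for forecast accuracy, the criterion of \citet{MS02}, for which $Q=I$.

\section{Conclusion}
The interaction network determines exactly how much public information can hurt, and the product of the largest out-degree and the largest in-degree determines whether the damage is bounded. A guarantee that disclosure helps requires some knowledge of private information. For undirected networks and a standard public signal, normality is enough.

Two questions remain open. Formula \eqref{marg} gives the sign of the marginal effect for each Gaussian information structure, but I do not have a simple description of the directed networks for which it is always nonnegative. Also, when the public signal must be standard, Proposition \ref{p:degree} shows that the worst-case ratio is finite exactly when $de<1$, but it does not give the value of that restricted ratio.

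\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}

\subsection{Lemma \ref{l:eq}}
Agent $i$'s best response $B_i(X)$ is the projection of $(GX)_i$ on $A_i$. Projections are nonexpansive, so $B$ is a contraction with modulus $\max_i\dout_i$ in the norm $\max_i\|X_i\|$. It has a unique fixed point. Since $\hat X_i-B_i(\hat X)$ is the projection of $(M\hat X)_i$ on $T_i$, the stated bound is the usual error estimate for a contraction. \qed

\subsection{Proposition \ref{p:exact}}
I first show that pairs satisfying \eqref{key} can be generated by disclosure.

\begin{lem}\label{l:real}
Let $(X,Y)$ be jointly normal with mean zero and satisfy \eqref{key}. There is a sequence of jointly normal states, private signals, and scalar public signals whose equilibrium errors converge in $L^2$ to $X$ before disclosure and to $Y$ after it. The same holds, without normality, with $y$ a function of the state.
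\end{lem}

\begin{proof}
Let $\vartheta$ and $\xi$ be standard normal, independent of each other and of $(X,Y)$. For $t>0$, set
\[
\theta=t\vartheta,\qquad y=\theta+t\xi,\qquad x_i=\theta+X_i,\qquad z_i=y+Y_i-X_i,
\]
and let agent $i$ privately observe $(x_i,z_i)$. By normality, conditional expectations are projections on the linear span of the signals.

Before disclosure, $X_i$ is feasible. Agent $i$'s signals span the same space as $x_i/t$ and $z_i/t$. As $t\to\infty$, these converge to the linearly independent variables $\vartheta$ and $\vartheta+\xi$, both orthogonal to $(MX)_i$. The projection of $(MX)_i$ therefore tends to zero, and Lemma \ref{l:eq} shows that the equilibrium tends to $X$.

After disclosure, the action $x_i+z_i-y$ generates the error $Y_i$. The signals span the same space as $x_i/t$, $y/t$, and $Y_i-X_i$, where the last is dropped if it is zero. The limits of these variables are linearly independent and, by \eqref{key}, orthogonal to $(MY)_i$. The equilibrium thus tends to $Y$.

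For the last claim, keep all signals and replace the state by $\tilde\theta=\eta\lfloor\theta/\eta\rfloor+\eta\Phi(y)$, where $\Phi$ is the standard normal distribution function. Then $y$ is a function of $\tilde\theta$, and $|\tilde\theta-\theta|\le\eta$. By Lemma \ref{l:eq}, both equilibria move by $O(\eta)$. Let $\eta\to0$.
\end{proof}

\noindent\emph{Step 1: $\kappa<1$.}
Let $\lambda=(M^\top)^{-1}\mone\ge\mone$ and $\Lambda=\mathrm{diag}(\lambda)$. For $x\neq0$, the inequality $2x_ix_j\le x_i^2+x_j^2$ gives
\[
2x^\top\Lambda Mx\ge\sum_i\big(\lambda_ik_i+(M^\top\lambda)_i\big)x_i^2>0 .
\]
So $B=Q^{-1/2}\Lambda MQ^{-1/2}$ has a positive definite symmetric part, and $\|I-tB\|_{op}<1$ for small $t>0$.

\medskip
\noindent\emph{Step 2: Upper bound.}
Let $H=X-Y$. Both $X_i$ and $Y_i$ are feasible after disclosure, so \eqref{foc} gives \eqref{key}. For $\Lambda$ attaining \eqref{kappa},
\[
\big|\mE[H^\top QY]\big|=\big|\mE[H^\top(Q-\Lambda M)Y]\big|\le\kappa\sqrt{L(H)L(Y)} .
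\]
Hence $L(X)\ge L(Y)-2\kappa\sqrt{L(H)L(Y)}+L(H)\ge(1-\kappa^2)L(Y)$.

\medskip
\noindent\emph{Step 3: Lower bound.}
If $\kappa=0$, apply Lemma \ref{l:real} with $X=Y\ne0$. Suppose $\kappa>0$. The matrices $Q^{-1/2}\Lambda MQ^{-1/2}$ form a linear space at distance $\kappa$ from $I$. By the Hahn-Banach theorem, some linear functional of norm one vanishes on this space and equals $\kappa$ at $I$. The dual of the spectral norm is the sum of the singular values. The functional can therefore be written as $B\mapsto\sum_ls_lh_l^\top Bv_l$, with unit vectors $h_l,v_l$ and weights $s_l\ge0$ that sum to one. With independent standard normal $\zeta_l$, set
\[
Y=Q^{-1/2}\sum_l\sqrt{s_l}\,\zeta_lv_l,\qquad H=-\kappa\,Q^{-1/2}\sum_l\sqrt{s_l}\,\zeta_lh_l,\qquad X=Y+H .
\]
Then $\mE[H^\top\Lambda MY]=0$ for every diagonal $\Lambda$, which is \eqref{key}. Moreover, $L(Y)=1$, $L(H)=\kappa^2$, and $\mE[H^\top QY]=-\kappa^2$. Thus $L(X)=1-\kappa^2$. Lemma \ref{l:real} gives the lower bound, also under either restriction in the statement.

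Finally, $\kappa=0$ means that $Q=\Lambda M$ for some diagonal $\Lambda$. Since $Q\mone=M\mone=(k_i)_i$ is strictly positive, $\Lambda=I$. Then $D=G^\top$, which forces $G=0$. \qed

\subsection{Proposition \ref{p:degree}}
\emph{Upper bound in (i).}
Let $r=\sqrt{de}<1$. For a vector $x$, the Cauchy-Schwarz inequality gives $(Gx)_i^2\le d\sum_jg_{ij}x_j^2$. Summing over $i$ yields
\begin{equation}\label{cs}
G^\top G\preceq dD\preceq r^2I .
\end{equation}
Let $C=(dD-G^\top G)^{1/2}$. Since $Q=M^\top M+C^2+(1-d)D$,
\[
L(X)=L_1(X)+(1-d)L_2(X),\qquad L_1(X)\equiv\|MX\|^2+\|CX\|^2,\quad L_2(X)\equiv\sum_i\din_i\|X_i\|^2 .
\]
I show that $L_a(X)\ge(1-r^2)L_a(Y)$ for $a=1,2$. Write $H=X-Y$ and $R=MY$, so that $\ip{H_i}{R_i}=0$ by \eqref{key}.

For $L_1$, decompose
\[
(MX,\,CX)=(R+H,\,CY)+(-GH,\,CH).
\]
The first pair on the right has squared norm $L_1(Y)+\|H\|^2$. The second has squared norm $dL_2(H)\le r^2\|H\|^2$. The triangle and Cauchy-Schwarz inequalities give
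\[
\sqrt{L_1(X)}\ge\sqrt{L_1(Y)+\|H\|^2}-r\|H\|\ge\sqrt{(1-r^2)L_1(Y)} .
\]
For $L_2$, note that
\[
\|X_i\|^2\ge2\ip{X_i}{R_i}-\|R_i\|^2=2\ip{Y_i}{R_i}-\|R_i\|^2=\|Y_i\|^2-\|(GY)_i\|^2 .
\]
Multiply by $\din_i\le e$, sum, and use \eqref{cs}. This gives $L_2(X)\ge L_2(Y)-e\|GY\|^2\ge(1-r^2)L_2(Y)$.

\medskip
\noindent\emph{Lower bound in (i).}
By lowering $e$ slightly, I may assume that $e/d$ is rational. Take the network of Example \ref{ex:layer}. Identify a complex number $z$ with the normal variable $\zeta_1\operatorname{Re}z+\zeta_2\operatorname{Im}z$, where $\zeta_1,\zeta_2$ are independent standard normal. Let $w=r^2+\mathrm{i}r\sqrt{1-r^2}$. Then $|w|=r$, $|1-w|^2=1-r^2$, and $w$ is orthogonal to $1-w$. Give all agents in layer $\ell$ the errors
\[
Y_\ell=(d/w)^\ell,\qquad X_0=Y_0,\qquad X_\ell=(1-w)Y_\ell\quad(\ell\ge1).
\]
For $\ell\ge1$, we have $(MY)_\ell=(1-w)Y_\ell$ and $X_\ell-Y_\ell=-wY_\ell$. Thus \eqref{key} holds.

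Since $|d/w|^2=d/e$, every layer $\ell\ge1$ bears the same total loss $n_0\beta>0$ under $Y$, where $\beta$ does not depend on $m$. Under $X$, every layer $\ell\ge2$ bears $(1-r^2)n_0\beta$. The losses of layers $0$ and $1$, divided by $n_0$, do not depend on $m$. Hence $L(Y)/L(X)\to1/(1-r^2)$ as $m\to\infty$, and Lemma \ref{l:real} applies.

\medskip
\noindent\emph{Part (ii).}
Choose $e'<1/d\le e$ with $e'/d$ rational, and take the layered network with parameters $(d,e')$. Let $\ty=1$. Give the agents in layer $0$ precision $1$, and let all other precisions tend to infinity. The loss before disclosure is $\sum_i(1+\din_i)/\tau_i$, which tends to $n_0(1+e')$. By \eqref{b} below, the weight of layer $\ell$ on $y$ tends to $d^\ell/2$. The adaptation losses alone then show that the limiting loss after disclosure is at least $\frac14n_0(1-d)\sum_{\ell=0}^m(de')^\ell$. Let $m\to\infty$ and then $e'\uparrow1/d$.

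\medskip
\noindent\emph{Part (iii).}
Let $K=\mathrm{diag}(k_i)$, and let $\mathcal L=D-G$ be the Laplacian. Then $M=K+\mathcal L$ and $Q=K+2\mathcal L$, with $K\succeq(1-d)I$ and $0\preceq\mathcal L\preceq2dI$. For $\mu=(1+d)/(1+3d)$,
\[
M-\mu Q=\frac{2dK-(1-d)\mathcal L}{1+3d}\succeq0 .
\]
The symmetric matrix $Q^{-1/2}MQ^{-1/2}$ thus has its eigenvalues in $[\mu,1]$. Taking $\Lambda=\frac{2}{1+\mu}I$ gives $\kappa\le\frac{1-\mu}{1+\mu}=\frac{d}{1+2d}<\frac13$, and Proposition \ref{p:exact} gives the bound.

For two agents with $g_{12}=g_{21}=d$, the objective in \eqref{kappa} is convex and invariant under swapping the agents. A scalar $\Lambda$ is therefore optimal. The two eigenvalues are exactly $\mu$ and $1$, so $\kappa=d/(1+2d)$. \qed

\subsection{Proposition \ref{p:indep}}
\emph{Part (i).}
Before disclosure, the errors are $\varepsilon_i$. After it, they are $b_i\varepsilon_y+(1-b_i)\varepsilon_i$, and \eqref{foc} reads
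\begin{equation}\label{b}
(Mb)_i=\frac{\ty}{\tau_i}(1-b_i),\qquad\text{equivalently}\qquad b_i=1-\ga_i+\ga_i(Gb)_i .
\end{equation}
The unique solution lies in $(0,1)^n$, so $Mb>0$. Substitution shows that $b_i=(1-\ga_i)c_i$. Comparing the two losses,
\[
\Delta W=\sum_i\frac{1+\din_i}{\tau_i}\,b_i(2-b_i)-\frac{b^\top Qb}{\ty}.
\]
Use $b^\top Qb=2b^\top Mb-\sum_i(1-\din_i)b_i^2$ and \eqref{b} to obtain
\begin{equation}\label{dw}
\Delta W=\sum_i\left[\frac{2\din_ib_i}{\tau_i}+(1-\din_i)\Big(\frac1{\tau_i}+\frac1{\ty}\Big)b_i^2\right].
\end{equation}
Since $1/\tau_i+1/\ty=1/(\tau_i(1-\ga_i))$, this is the formula in (i).

\medskip
\noindent\emph{Part (ii).}
Using \eqref{b} once more, \eqref{dw} becomes
\[
\ty\Delta W=\Psi(b)+\sum_i(1+\din_i)\frac{\ty}{\tau_i}\,b_i^2 .
\]
The last sum is positive, which proves sufficiency. Conversely, suppose $\Psi(\bar b)<0$ and $M\bar b\ge0$. After adding a small multiple of $\mone$, I may assume $M\bar b>0$. For small $t>0$, choose precisions with $\ty/\tau_i=t(M\bar b)_i/(1-t\bar b_i)$. Then $b=t\bar b$ solves \eqref{b}, and $\ty\Delta W=t^2\Psi(\bar b)+O(t^3)<0$.

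\medskip
\noindent\emph{Part (iii).}
Let $r=\sqrt{de}$. The stated condition is $2er\le1+e$. The first inequality in \eqref{cs} holds for any $d$ and $e$, and together with the Cauchy-Schwarz inequality it gives
\[
\sum_i\din_ib_i(Gb)_i\le\big(b^\top Db\big)^{1/2}\big(e\,b^\top G^\top Gb\big)^{1/2}\le r\,b^\top Db .
\]
Hence $\Psi(b)\ge\sum_i\big(1+(1-2r)\din_i\big)b_i^2$. Under the condition, every coefficient is nonnegative.

If $2er>1+e$, then $e>1$, so $(1+e)/(2e)<1$. By lowering $d$, I may assume that $(1+e)/(2e)<r<1$ and that $e/d$ is rational. In the layered network, give layer $\ell$ the value $b_\ell=(d/e)^{\ell/2}$. Then $(Gb)_\ell=rb_\ell$ for $\ell\ge1$, so $Mb>0$, and
\[
\Psi(b)/n_0=2+e+(m-1)(1+e-2er).
\]
This is negative for large $m$. The proof of (ii) supplies precisions with $\Delta W<0$. \qed

\subsection{Corollary \ref{c:gamma}}
By the proof of Proposition 2 in \citet{Murayama25}, agent $i$'s gain from disclosure is a positive multiple, common to all agents, of $c_i^2-\sum_jg_{ij}c_j(c_j-2)$. Every centrality is at most $\bar c=1/(1-\ga d)$. With $s=(Gc)_i\geq0$, this expression is at least
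\[
(1+\ga s)^2-(\bar c-2)s\ge(2+4\ga-\bar c)s .
\]
It is therefore nonnegative if $\bar c\le2+4\ga$.

If $\bar c>2+4\ga$, link two agents to each other with weight $d$, so that both have centrality $\bar c$. Add agents who put weight $1/(\ga\bar c)$ on one of them. This weight is below $d$ because $\ga d\bar c=\bar c-1>1$. For each added agent, the expression equals $4-(\bar c-2)/\ga<0$. With enough added agents, $\Delta W<0$. The last claim follows because $(2+4\ga)(1-\ga)\ge1$ exactly when $\ga\le(1+\sqrt5)/4$. \qed

\subsection{Proposition \ref{p:marginal}}
Let $P_i$ be the projection on $T_i$. By the uniqueness in Lemma \ref{l:eq}, the linear map $v\mapsto(P_i(Mv)_i)_i$ on the finite-dimensional space $\prod_iT_i$ is injective, hence invertible. Its adjoint is $p\mapsto(P_i(M^\top p)_i)_i$. So \eqref{p} has a unique solution.

First consider the derivative at $\ty=0$. With a public signal of precision $\tau>0$, every feasible error has the form
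\[
Z_i+\tau u_i\varepsilon_y,\qquad Z_i=(1-\tau u_i)X_i+v_i,\qquad v_i\in T_i,\ u_i\in\mR .
\]
The new direction space is spanned by $T_i$ and $X_i-\varepsilon_y$. The equilibrium conditions and the loss are therefore
\[
(MZ)_i\perp T_i,\qquad\ip{X_i}{(MZ)_i}=(Mu)_i,\qquad L=L(Z)+\tau u^\top Qu .
\]
The conditions form a square linear system in $(v,u)$ whose coefficients are affine in $\tau$. For $\tau>0$, it has a unique solution by Lemma \ref{l:eq}. For $\tau=0$, its unique solution is $v=0$ with $u$ given by \eqref{u}. The solution and the loss are thus smooth on $[0,\infty)$.

Let a dot denote the derivative at $\tau=0$. Then $\dot Z_i=-u_iX_i+\dot v_i$ with $\dot v_i\in T_i$, and $(M\dot Z)_i\perp T_i$. Using $QX=S+M^\top p$,
\[
\dot L=2\sum_i\ip{\dot Z_i}{S_i}+2\sum_i\ip{(M\dot Z)_i}{p_i}+u^\top Qu=-2\sum_iu_i\ip{X_i}{S_i}+u^\top Qu .
\]
This proves \eqref{marg} at $\ty=0$.

For $\ty>0$, write a signal of precision $\ty+\tau$ as the precision-weighted average of two standard signals with independent noise and precisions $\ty$ and $\tau$. Their difference is orthogonal to the noise in the average and to all private noise. By \eqref{foc}, the equilibrium is the same whether agents see both signals or only the average. Now include the first signal in the information structure and apply the previous calculation. \qed

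\subsection{Proposition \ref{p:undirected}}
\emph{Part (i).}
The idea is to add to \eqref{marg} an identity that makes the contribution of every agent and every link nonnegative. Define
\begin{gather*}
\sigma_i=\|X_i\|^2,\qquad f_i=\|X_i\|^2+\|p_i\|^2,\qquad m_i=\ip{X_i}{p_i},\\
U_{ij}=u_i-u_j,\qquad F_{ij}=f_i-f_j,\qquad J_{ij}=\ip{X_i}{p_j}-\ip{p_i}{X_j},\\
E_{ij}=\|X_i-X_j\|^2+\|p_i-p_j\|^2 .
\end{gather*}
Since $G$ is symmetric, $Q=2M-K$ with $K=\mathrm{diag}(k_i)$, and $S=2MX-KX-Mp$. Since $p_i\in T_i$,
\begin{equation}\label{orth}
\ip{p_i}{(MX)_i}=0,\qquad\ip{p_i}{S_i}=0 .
\end{equation}

The first equation in \eqref{orth} gives $\ip{X_i}{(Mp)_i}=-\sum_jg_{ij}J_{ij}$. Hence
\[
\ip{X_i}{S_i}=2(Mu)_i-k_i\sigma_i+\sum_jg_{ij}J_{ij}.
\]
Substitute this into \eqref{marg}, and use $J_{ji}=-J_{ij}$ and $u^\top Mu=\sum_ik_iu_i^2+\sum_{i<j}g_{ij}U_{ij}^2$:
\begin{equation}\label{one}
\frac{\partial W}{\partial\ty}=\sum_ik_i\big(3u_i^2-2u_i\sigma_i\big)+\sum_{i<j}g_{ij}\big(2U_{ij}^2+2U_{ij}J_{ij}\big).
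\end{equation}

The two equations in \eqref{orth} together give $\ip{p_i}{(Mp)_i}=-k_im_i$. Adding \eqref{u},
\[
\ip{X_i}{(MX)_i}+\ip{p_i}{(Mp)_i}=k_i(u_i-m_i)+\sum_jg_{ij}U_{ij}.
\]
By polarization, the left-hand side equals $k_if_i+\frac12\sum_jg_{ij}(F_{ij}+E_{ij})$. Multiply the resulting equation by $2f_i$ and sum over $i$:
\begin{equation}\label{two}
0=\sum_i2k_if_i(f_i+m_i-u_i)+\sum_{i<j}g_{ij}\big(F_{ij}^2-2U_{ij}F_{ij}+(f_i+f_j)E_{ij}\big).
\end{equation}

Now add \eqref{one} and \eqref{two}. The coefficient of $g_{ij}$ is
\[
(U_{ij}+J_{ij})^2+(U_{ij}-F_{ij})^2+(f_i+f_j)E_{ij}-J_{ij}^2 .
\]
Since $J_{ij}=\ip{X_i}{p_j-p_i}-\ip{p_i}{X_j-X_i}$, the Cauchy-Schwarz inequality gives $J_{ij}^2\le f_iE_{ij}$. This coefficient is therefore nonnegative. The coefficient of $k_i$ is
\begin{align*}
3u_i^2-2u_i(\sigma_i+f_i)+2f_i^2+2f_im_i
&\ge2f_i^2+2f_im_i-\tfrac13(\sigma_i+f_i)^2\\
&\ge f_i\big(\tfrac23\|X_i\|^2+\tfrac53\|p_i\|^2+2m_i\big)\\
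&\ge\tfrac1{24}\|X_i\|^4 .
\end{align*}
The first line minimizes over $u_i$. The second uses $(\sigma_i+f_i)^2\le f_i^2+3\sigma_if_i$. The third uses $2|m_i|\le\frac58\|X_i\|^2+\frac85\|p_i\|^2$ and $f_i\ge\|X_i\|^2$. This proves (i).

\medskip
\noindent\emph{Part (ii).}
Index agents by $l$ modulo $n$. Let $\omega=2\pi/n$, $\phi_l=l\omega$, and $g_{l,l+1}=d=1-\omega^2$. All error terms below are uniform in $l$ as $n\to\infty$. With independent standard normal $\zeta_1,\zeta_2$, define the orthonormal pair
\[
\nu(\phi)=\zeta_1\cos\phi+\zeta_2\sin\phi,\qquad\nu'(\phi)=-\zeta_1\sin\phi+\zeta_2\cos\phi,
\]
and the functions
\[
h(\phi)=3+\sin\phi+\tfrac12\sin2\phi,\qquad s(\phi)=\frac{d\cos\omega\;h(\phi)-h(\phi-\omega)}{d\sin\omega}.
\]
Let $\nu_l=\nu(\phi_l)$ and $X_l=(h\nu+s\nu')(\phi_l)$. Agent $l$ observes $\theta+X_l$ and $\theta+X_l+\nu_l$, so $T_l=\mR\nu_l$. We have
\[
\ip{\nu_l}{X_l-dX_{l+1}}=h(\phi_l)-d\big(h(\phi_{l+1})\cos\omega-s(\phi_{l+1})\sin\omega\big)=0 .
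\]
Hence $X$ is the equilibrium.

The function $s$ is a trigonometric polynomial of degree two whose coefficients are within $O(\omega)$ of those of $h'$. Let $\Gamma=h\nu+h'\nu'$, so that $\Gamma'=(h+h'')\nu'$. Taylor expansion gives
\[
(QX)_l=(1-d)X_l-d(X_{l+1}-2X_l+X_{l-1})=\omega^2(\Gamma-\Gamma'')(\phi_l)+O(\omega^3),
\]
and therefore $\ip{\nu_l}{(QX)_l}=\omega^2(2h+h'')(\phi_l)+O(\omega^3)$.

I use the following fact twice. Suppose $q_l-aq_{l\pm1}=t_l$ on the cycle, for a fixed choice of sign, where $t_l=O(\omega^2)$ and $1-a>0$ is of exact order $\omega^2$. Then $\max_l|q_l|\le\max_l|t_l|/(1-a)=O(1)$, so consecutive terms differ by $O(\omega^2)$. Every $q_l$ is thus within $O(\omega)$ of the mean of $q$, which equals the mean of $t$ divided by $1-a$.

Write $p_l=q_l\nu_l$. Condition \eqref{p} reads $q_l-d\cos\omega\;q_{l-1}=\ip{\nu_l}{(QX)_l}$. The mean of the right-hand side is $6\omega^2+O(\omega^3)$, and $1-d\cos\omega=\frac32\omega^2+O(\omega^4)$. Hence $q_l=4+O(\omega)$ and $q_l-q_{l-1}=O(\omega^2)$. It follows that $(M^\top p)_l=p_l-dp_{l-1}=4\omega\nu'(\phi_l)+O(\omega^2)$, and so
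\[
\ip{X_l}{S_l}=-4\omega h'(\phi_l)+O(\omega^2).
\]
Next, let $v_l=u_l-\frac12\|X_l\|^2$. By \eqref{u},
\[
v_l-dv_{l+1}=\tfrac12\big((1-d)\|X_l\|^2+d\|X_l-X_{l+1}\|^2\big)=O(\omega^2).
\]
Thus $u_l=\frac12(h^2+h'^2)(\phi_l)+\bar v+O(\omega)$, where $\bar v=O(1)$ does not depend on $l$. Drop the nonpositive term $-u^\top Qu$ from \eqref{marg}. Since $h'$ and $h^2h'$ integrate to zero over a period,
\[
\frac{\partial W}{\partial\ty}\le2\sum_lu_l\ip{X_l}{S_l}\longrightarrow-4\int_0^{2\pi}(\cos\phi+\cos2\phi)^3\,\mathrm{d}\phi=-6\pi<0 .
\]
This proves (ii). \qed

\subsection{Proposition \ref{p:nongauss}}
Let $\delta=\din_j>0$ and $\lambda=(\dout_j+\delta)/k_j$. Let $x=\pm1$ with equal probabilities, and let $B$ be an independent event of small probability $\eta$. The state is $\theta=x$ outside $B$ and $\theta=-\lambda x$ on $B$. Every agent other than $j$ observes $x$. Agent $j$ observes $x$ outside $B$ and a blank signal on $B$.

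Set $m=0$ before disclosure and $m=\mE[x\mid y,B]$ after it. Consider the profile in which every $i\ne j$ plays $x$, while $j$ plays $x$ outside $B$ and $-\delta m$ on $B$. Its errors $\hat X$ are bounded and vanish outside $B$, so $\|\hat X\|=O(\eta^{1/2})$. Agent $j$ best responds, because $k_j\theta+\dout_jx=-\delta x$ on $B$.

For $i\ne j$, the conditional expectation of $(M\hat X)_i$ is at most a constant times her posterior probability of $B$ in absolute value. This probability is $\eta$ before disclosure. After disclosure, it is at most $\eta/(1-\eta)$ times a Gaussian likelihood ratio. For each $x$, that ratio is the exponential of an affine function of $y$, so its second moment is bounded uniformly in $\eta$. By Lemma \ref{l:eq}, the equilibrium is within $O(\eta)$ of $\hat X$ in both cases. Each agent's equilibrium loss therefore differs from her loss under $\hat X$ by $O(\eta^{3/2})$.

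After disclosure, $v\equiv\mE[m^2\mid B]=\mE[mx\mid B]$ is positive and does not depend on $\eta$. Under $\hat X$, disclosure changes the loss of agent $i\ne j$ by
\[
\eta g_{ij}\,\mE[(x+\delta m)^2-x^2\mid B]=\eta g_{ij}(\delta^2+2\delta)v,
\]
and it changes the loss of agent $j$ by $\eta\delta^2\,\mE[(x-m)^2-x^2\mid B]=-\eta\delta^2v$. The changes sum to $\eta\delta^2(1+\delta)v>0$. For small $\eta$, these terms dominate the $O(\eta^{3/2})$ errors. \qed

\begin{thebibliography}{99}
\bibitem[Acemoglu et~al.(2018)]{AMMO18} Acemoglu, D., A. Makhdoumi, A. Malekian, and A. Ozdaglar (2018). Informational Braess' paradox: The effect of information on traffic congestion. \emph{Operations Research} 66, 893--917.
\bibitem[Angeletos and Pavan(2007)]{AP07} Angeletos, G.-M. and A. Pavan (2007). Efficient use of information and social value of information. \emph{Econometrica} 75, 1103--1142.
\bibitem[Bassan et~al.(2003)]{BGSZ03} Bassan, B., O. Gossner, M. Scarsini, and S. Zamir (2003). Positive value of information in games. \emph{International Journal of Game Theory} 32, 17--31.
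\bibitem[Bergemann and Morris(2013)]{BM13} Bergemann, D. and S. Morris (2013). Robust predictions in games with incomplete information. \emph{Econometrica} 81, 1251--1308.
\bibitem[Bhawalkar et~al.(2013)]{BGM13} Bhawalkar, K., S. Gollapudi, and K. Munagala (2013). Coevolutionary opinion formation games. \emph{Proceedings of the 45th ACM Symposium on Theory of Computing}.
\bibitem[Bindel et~al.(2015)]{BKO15} Bindel, D., J. Kleinberg, and S. Oren (2015). How bad is forming your own opinion? \emph{Games and Economic Behavior} 92, 248--265.
\bibitem[Chitiva and Hern\'andez(2026)]{CH26} Chitiva, J. and P. Hern\'andez (2026). Platform-induced coordination. arXiv:2611.34196.
\bibitem[Golub and Morris(2017)]{GM17} Golub, B. and S. Morris (2017). Expectations, networks, and conventions. Working paper.
\bibitem[Lehrer and Sorin(1997)]{LS97} Lehrer, E. and S. Sorin (1997). One-shot public mediated talk. \emph{Games and Economic Behavior} 20, 131--148.
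\bibitem[Leister(2020)]{Leister20} Leister, C. M. (2020). Information acquisition and welfare in network games. \emph{Games and Economic Behavior} 122, 453--475.
\bibitem[Miyashita and Ui(2023)]{MU23} Miyashita, M. and T. Ui (2023). LQG information design. arXiv:2312.09479.
\bibitem[Morris and Shin(2002)]{MS02} Morris, S. and H. S. Shin (2002). Social value of public information. \emph{American Economic Review} 92, 1521--1534.
\bibitem[Murayama(2025)]{Murayama25} Murayama, K. (2025). Network heterogeneity and value of information. arXiv:2506.17660.
\bibitem[Murayama(2026)]{Murayama26} Murayama, K. (2026). Optimal transparency in graphon games. arXiv:2612.49945.
\bibitem[Myatt and Wallace(2019)]{MW19} Myatt, D. P. and C. Wallace (2019). Information acquisition and use by networked players. \emph{Journal of Economic Theory} 182, 360--401.
\bibitem[Nachbar and Xu(2020)]{NX20} Nachbar, J. and H. Xu (2020). The power of signaling and its intrinsic connection to the price of anarchy. arXiv:2009.12903.
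\bibitem[Radner(1962)]{Radner62} Radner, R. (1962). Team decision problems. \emph{Annals of Mathematical Statistics} 33, 857--881.
\bibitem[Roughgarden and Schoppmann(2015)]{RS15} Roughgarden, T. and F. Schoppmann (2015). Local smoothness and the price of anarchy in splittable congestion games. \emph{Journal of Economic Theory} 156, 317--342.
\bibitem[Ui and Yoshizawa(2015)]{UY15} Ui, T. and Y. Yoshizawa (2015). Characterizing social value of information. \emph{Journal of Economic Theory} 158, 507--535.
\end{thebibliography}

\end{document}
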